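\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[letterpaper,margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{LE}[theorem]{Lemma}

\newcommand{\conv}{\mathrm{conv}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\1}{{\bf 1}}

\title{Lower bounds for cube-ideal set-systems by a minimum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A set-system $S\subseteq\{0,1\}^n$ is cube-ideal when capacity and generalized set covering inequalities suffice to describe its convex hull. Abdi, Cornu\'ejols, Dadush and Dalirrooyfard proved that such a set-system has at least $2^{(1-H(1/\lambda))n}$ points if its connectivity is $\lambda\geq 3$, and that certain faces of its convex hull have exponentially many vertices. We give short, self-contained proofs of both theorems. Each proof minimizes one explicit function, with a term for every point to be counted, and then looks at a single term. The first proof needs no estimate on binomial coefficients. The second replaces Barvinok's theorem on the number of vertices of a polytope by the second derivative test, and gives a better constant.

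\medskip
\noindent\textbf{MSC 2020 Codes.} 05A20, 52A40, 52B12, 90C27.
\end{abstract}

\section{Introduction}

A \emph{generalized set covering (GSC)} inequality has the form $\sum_{i\in I}x_i+\sum_{j\in J}(1-x_j)\geq 1$, where $I,J\subseteq[n]$ are disjoint. A set-system $S\subseteq\{0,1\}^n$ is called \emph{cube-ideal} if its convex hull $\conv(S)$ is the solution set of some GSC inequalities together with the \emph{capacity} inequalities $0\leq x_i\leq 1$, $i\in[n]$. Cycle spaces of graphs~\cite{BG86} and strongly connected re-orientations of digraphs~\cite{EG77} are examples, and the notion is closely tied to that of an ideal clutter~\cite{ACGL20}.

In this note, we give simpler proofs of the two main theorems of Abdi, Cornu\'ejols, Dadush and Dalirrooyfard~\cite{ACDD26}. Their statements require two definitions. The \emph{connectivity} of $S$ is the least value of $|I|+|J|$ over the GSC inequalities valid for $\conv(S)$. It is infinite only for $S=\{0,1\}^n$, a trivial case that we leave aside. The \emph{binary entropy} of $p\in(0,\frac12]$ is $H(p):=-p\log_2p-(1-p)\log_2(1-p)$.

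\begin{theorem}[\cite{ACDD26}, Theorem 1.1; proved in \S\ref{sec:size}]\label{size}
If $S\subseteq\{0,1\}^n$ is cube-ideal and has connectivity $\lambda\geq 3$, then $|S|\geq 2^{(1-H(1/\lambda))n}$.
\end{theorem}

The second theorem counts the points of $S$ on a face. It is Theorem 1.2 of~\cite{ACDD26}, here with a constant in closed form.

\begin{theorem}[proved in \S\ref{sec:faces}]\label{faces}
Given an integer $\lambda\geq 3$ and $\beta\in(0,1]$, let
$$\theta:=\frac{\beta^2}{8\lambda^2(\lambda+1)^2}.$$
Suppose $S\subseteq\{0,1\}^n$ is cube-ideal with connectivity $\lambda$, and $F$ is the minimal face of $\conv(S)$ that contains a given point $a\in\{\frac1\lambda,1-\frac1\lambda\}^n$. If $\dim(F)\geq\beta n$, then $|S\cap F|\geq e^{\theta n}$.
\end{theorem}

\subsection{The minimum principle and earlier work}

The proofs in~\cite{ACDD26} start from the observation that $\conv(S)$ contains a large box, and $F$ a slice of a box. We start there too, and reprove both containments. What changes is the passage from the containment to the count.

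For Theorem~\ref{size}, this passage is made in~\cite{ACDD26} by a sphere-covering argument. One optimizes each of the $2^n$ objective vectors in $\{-1,+1\}^n$ over $S$, finds by pigeonhole a point that is optimal for many of them, shows that those objectives lie in a Hamming ball, and quotes the entropy bound on the size of that ball. Theorem~\ref{faces} lies deeper. It is reduced there to a theorem of Barvinok~\cite{Bar13}, whose proof combines a random Gaussian objective, two tail estimates and \v{S}id\'ak's correlation inequality.

We treat both theorems in the same way. We write down a sum of positive terms, one for each point $s$ to be counted, whose value at the centre of the box is the number of these points, up to a known factor. We then minimize the sum over the box, or the slice. A minimum principle places a minimizer $x$ far from the centre. Now the logarithm of a term is affine in $s$, and $x$ is a convex combination of the points $s$. Hence some term is at least as large as the value obtained by substituting $s=x$, and this one term gives the bound. For Theorem~\ref{size} the terms are multi-affine, and the argument may be seen as a weighted form of sphere covering in which no ball has to be counted. For Theorem~\ref{faces} the terms are Gaussian functions.

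Several ingredients have precedents. Counting the vertices of a polytope through a slice of a cube inside it is Barvinok's idea~\cite{Bar13}. Lower bounds on a generating polynomial in terms of a point of its Newton polytope are standard in work on polynomial capacity; see~\cite{Gur08,AO17}. Moving inside a subspace until many coordinates reach their bounds is the partial colouring method of discrepancy theory~\cite{LM15}, which is guided by an exponential potential in~\cite{LRR17}. Closest to our \S\ref{sec:faces} is the recent preprint~\cite{Ope26} on the entropy of perfect matchings, which bounds the dimension of a face by adding up second-order conditions at an extremum. That argument concerns the maximum-entropy function of the perfect matching polytope and its covariance matrices, while ours differentiates an explicit function. No result from these papers is used in our proofs.

\subsection{Applications to graph theory and combinatorial optimization}

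The bounds of~\cite{ACDD26} on VC dimension, $2$-connected set-systems, ideal clutters, strong orientations, dijoins and perfect matchings are derived there from Theorems~\ref{size} and~\ref{faces}. Those derivations apply unchanged, and we do not repeat them. They no longer depend on Barvinok's theorem, and their constants take a closed form. For instance, let $r\geq4$, and let $G=(V,E)$ be an $r$-regular graph of even order whose odd cuts all have at least $r$ edges. Corollary 6.6 of~\cite{ACDD26} invokes Theorem~\ref{faces} with $\lambda=r$ and $\beta=1-\frac3r$. It now says that at least $\exp\big(\frac{(r-3)^2}{8r^4(r+1)^2}|E|\big)$ perfect matchings of $G$ have exactly one edge in each minimum odd cut.

\section{Cube-ideal set-systems of connectivity at least $3$}\label{sec:size}

This section proves Theorem~\ref{size}. Cube-idealness enters only through the following observation.

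\begin{LE}[\cite{ACDD26}, Lemma 2.1]\label{box}
If $S\subseteq\{0,1\}^n$ is cube-ideal with connectivity $\lambda\geq3$, then $\conv(S)$ contains the box $[\frac1\lambda,1-\frac1\lambda]^n$.
\end{LE}
\begin{proof}
A valid GSC inequality has at least $\lambda$ terms, and each of them is at least $\frac1\lambda$ on the box. The capacity inequalities hold on the box as well.
\end{proof}

\begin{theorem}\label{box-count}
Let $p\in(0,\frac12]$ and $S\subseteq\{0,1\}^n$. If $\conv(S)\supseteq[p,1-p]^n$, then $|S|\geq2^{(1-H(p))n}$.
\end{theorem}
\begin{proof}
The polynomial
$$f(y):=\sum_{s\in S}\ \prod_{i=1}^n y_i^{s_i}(1-y_i)^{1-s_i}$$
is affine in each variable, so its minimum over $[p,1-p]^n$ is attained at a corner $x\in\{p,1-p\}^n$. The term of $f(x)$ indexed by $s$ has logarithm $\sum_i\big(s_i\log_2x_i+(1-s_i)\log_2(1-x_i)\big)$. This is an affine function of $s$, equal to $-H(p)n$ at $s=x$. As $x\in\conv(S)$, it is at least $-H(p)n$ for some $s\in S$. Hence
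\[2^{-n}|S|=f(\tfrac12\1)\geq f(x)\geq2^{-H(p)n}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{size}]
By Lemma~\ref{box}, Theorem~\ref{box-count} applies with $p=\frac1\lambda$.
\end{proof}

\section{Faces of cube-ideal set-systems}\label{sec:faces}

This section proves Theorem~\ref{faces} along the same lines. We write $\aff(\cdot)$ for the affine hull and $\|\cdot\|$ for the Euclidean norm. The role of the box is played by a slice of a box, supplied by the next lemma. It is a version of Lemma 3.1 in~\cite{ACDD26}.

\begin{LE}\label{slice}
Let $S\subseteq\{0,1\}^n$ be cube-ideal, let $\lambda\geq3$ be an integer, and let $F$ be the minimal face of $\conv(S)$ containing a point $a\in\conv(S)\cap\{\frac1\lambda,1-\frac1\lambda\}^n$. Then every $x\in\aff(F)$ with $\|x-a\|_\infty\leq\frac{1}{\lambda(\lambda+1)}$ belongs to $F$.
\end{LE}
\begin{proof}
Since $a_i$ and $1-a_i$ are at least $\frac1\lambda$, we have
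$$x_i\geq\tfrac{\lambda}{\lambda+1}\,a_i\qquad\text{and}\qquad 1-x_i\geq\tfrac{\lambda}{\lambda+1}\,(1-a_i)\qquad\forall i\in[n].$$
In particular, $x$ satisfies the capacity inequalities. Let $\ell$ be the left-hand side of a valid GSC inequality. If $\ell(a)=1$, then $\ell=1$ on $F$ by the minimality of $F$, so $\ell(x)=1$. Otherwise $\ell(a)\geq\frac{\lambda+1}{\lambda}$, because $\lambda\ell(a)$ is an integer, and so $\ell(x)\geq\frac{\lambda}{\lambda+1}\ell(a)\geq1$. Thus $x\in\conv(S)\cap\aff(F)=F$.
\end{proof}

In a slice we cannot move one coordinate at a time, so multi-affinity is of no help. We use Gaussian functions instead. Their Laplacian is negative in every subspace of large dimension, and this pushes the minimizer to a point with many coordinates at their bounds.

\begin{theorem}\label{slice-count}
Let $R\subseteq\{0,1\}^n$, $a\in\conv(R)$ and $\varepsilon>0$, and let $d\geq1$ be the dimension of $\conv(R)$. If
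$$Q:=\{y\in\aff(R):\|y-a\|_\infty\leq\varepsilon\}\subseteq\conv(R),$$
then $|R|\geq e^{\varepsilon^2d^2/(8n)}$.
\end{theorem}
\begin{proof}
Let $c:=\frac{d}{4n}$, and define
$$g(y):=\sum_{s\in R}g_s(y),\qquad g_s(y):=\exp\big(c\|s-a\|^2-c\|s-y\|^2\big).$$
Let $x$ minimize $g$ over the compact set $Q$, and let $T:=\{i\in[n]:|x_i-a_i|=\varepsilon\}$.

We first show that $|T|\geq d/2$. The vectors parallel to $\aff(R)$ that vanish on $T$ form a linear space of dimension $k\geq d-|T|$. Let $v_1,\ldots,v_k$ be an orthonormal basis of it. As $x+tv_j\in Q$ for all small $|t|$, the second derivative test gives
$$0\leq\sum_{j=1}^k\frac{\mathrm{d}^2}{\mathrm{d}t^2}\,g(x+tv_j)\Big|_{t=0}
=\sum_{s\in R}g_s(x)\sum_{j=1}^k\Big(4c^2\big(v_j^\top(s-x)\big)^2-2c\Big)
\leq(4c^2n-2ck)\,g(x).$$
The last step uses $\sum_j(v_j^\top(s-x))^2\leq\|s-x\|^2\leq n$, which holds as $s,x\in[0,1]^n$. Therefore $k\leq2cn=d/2$, and so $|T|\geq d/2$.

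Next, the exponent $c\|s-a\|^2-c\|s-x\|^2$ is an affine function of $s$, since $\|s\|^2$ cancels. At $s=x$ it equals $c\|x-a\|^2\geq c\varepsilon^2|T|$. As $x\in\conv(R)$, it is at least $c\varepsilon^2|T|$ for some $s\in R$. Since $a\in Q$, we conclude that
\[|R|=g(a)\geq g(x)\geq e^{c\varepsilon^2|T|}\geq e^{\varepsilon^2d^2/(8n)}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{faces}]
Let $R:=S\cap F$, so that $\conv(R)=F$. By Lemma~\ref{slice}, Theorem~\ref{slice-count} applies with $\varepsilon=\frac1{\lambda(\lambda+1)}$ and $d\geq\beta n$. It gives $|S\cap F|\geq e^{\varepsilon^2\beta^2n/8}=e^{\theta n}$.
\end{proof}

\paragraph{Digression.} Let us check that nothing is lost in the constant. For large dimension, the constant obtained in~\cite{ACDD26} from Barvinok's formula is $\beta\gamma$, where
$$\gamma=\frac{(1-\eta)^2\beta}{2(\lambda+1)^4\rho^2}\big(1-e^{-\rho^2/2}\big)+\frac1\beta\ln\big(1-e^{-\rho^2/2}\big),$$
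and $\eta\in(0,1)$ and $\rho>0$ are parameters that must, among other things, make $\gamma$ positive. If $\rho\leq2$, then the first summand is at most $\frac{1}{4(\lambda+1)^4}\leq2^{-10}$ and the second is at most $-e^{-2}$, so $\gamma<0$. Hence $\rho>2$, and $\beta\gamma<\frac{\beta^2}{8(\lambda+1)^4}<\theta$. The constant $\theta$ is thus larger for every admissible choice of the parameters, and it is valid for all $n$.

{\small
\begin{thebibliography}{ACDD26}

\bibitem[ACDD26]{ACDD26}
A.~Abdi, G.~Cornu\'ejols, D.~Dadush, and M.~Dalirrooyfard.
Lower bounds for cube-ideal set-systems.
\emph{Proc. London Math. Soc.}, 2026. doi:10.1112/plms.70199, arXiv:2505.14497.

\bibitem[ACGL20]{ACGL20}
A.~Abdi, G.~Cornu\'ejols, N.~Guri\v{c}anov\'a, and D.~Lee.
Cuboids, a class of clutters.
\emph{J. Combin. Theory Ser. B}, 142:144--209, 2020.

\bibitem[AO17]{AO17}
N.~Anari and S.~Oveis Gharan.
A generalization of permanent inequalities and applications in counting and optimization.
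arXiv:1702.02937, 2017.

\bibitem[Bar13]{Bar13}
A.~Barvinok.
A bound for the number of vertices of a polytope with applications.
\emph{Combinatorica}, 33(1):1--10, 2013.

\bibitem[BG86]{BG86}
F.~Barahona and M.~Gr\"otschel.
On the cycle polytope of a binary matroid.
\emph{J. Combin. Theory Ser. B}, 40(1):40--62, 1986.

\bibitem[EG77]{EG77}
J.~Edmonds and R.~Giles.
A min-max relation for submodular functions on graphs.
\emph{Ann. Discrete Math.}, 1:185--204, 1977.

\bibitem[Gur08]{Gur08}
L.~Gurvits.
Van der Waerden/Schrijver--Valiant like conjectures and stable (aka hyperbolic) homogeneous polynomials: one theorem for all.
\emph{Electron. J. Combin.}, 15:R66, 2008.

\bibitem[LM15]{LM15}
S.~Lovett and R.~Meka.
Constructive discrepancy minimization by walking on the edges.
\emph{SIAM J. Comput.}, 44(5):1573--1582, 2015.

\bibitem[LRR17]{LRR17}
A.~Levy, H.~Ramadas, and T.~Rothvoss.
Deterministic discrepancy minimization via the multiplicative weight update method.
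In \emph{Proc. IPCO}, 2017. arXiv:1611.08752.

\bibitem[Ope26]{Ope26}
OpenAI.
Entropy and face dimension of the perfect-matching polytope.
Preprint, September 2026. \texttt{github.com/openai/math}.

\end{thebibliography}
}

\end{document}
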